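# Production of the $f_0(980)$ meson at the LHC: a sharp upper limit on color-singlet gluon-gluon fusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Earlier work found that color-singlet gluon-gluon fusion falls short of the measured $f_0(980)$ yield, for selected form factors, flavor structures and unintegrated gluon distributions. We remove these choices. In leading-order $k_t$-factorization we prove that the fusion cross section of a scalar $q\bar q$ meson obeys $d\sigma/dy\le C\,F_2^2(x,Q^2)/Q^2$ at $Q^2=12m_q^2$, with $C$ known in closed form. The inequality holds for every normalized radial wave function and every non-negative gluon distribution that does not overshoot the proton structure function $F_2$. It contains no strong coupling constant, and for equal quark masses it is optimal. With HERA data it limits fusion to 10% of the ALICE yield at $\sqrt s=5.02$ TeV for an $s\bar s$ state, and to 37% for any flavor mixture. A vertex of any other origin, including a gluonic one, needs $\Gamma_{gg}/\alpha_s^2\ge0.44$ GeV if it falls at least as fast as a monopole with mass 1.2 GeV.

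## I. Introduction

There is no accepted mechanism for inclusive production of light scalar mesons at collider energies. Lebiedowicz, Maciuła and Szczurek [1] studied color-singlet fusion $g^*g^*\to f_0(980)$ in the $k_t$-factorization approach and found that it underestimates preliminary ALICE data at small transverse momenta. Similar conclusions were reached for $f_2(1270)$ [2] and for $\eta'$ and $\phi$ [3].

The result of Ref. [1] rests on parametrized form factors, a few flavor scenarios and a few unintegrated gluon distributions (UGDFs). Its authors stress that the yield comes from gluon momenta below 1 GeV, where the UGDFs are poorly controlled. They also suggest that a gluonic or $K\bar K$ component might close the gap. It has therefore remained open whether the mechanism fails or only the chosen inputs do.

ALICE has since published the yield at 5.02 TeV down to $p_t=0$ [4], and its multiplicity dependence at 13 TeV [5]. Recent analyses use $K\bar K$ coalescence [6] or fragmentation functions that favor an $s\bar s$ state [7]. They do not constrain the fusion mechanism.

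In this letter we maximize the fusion cross section over all radial wave functions, flavor mixtures and UGDFs at once, using a measured value of $F_2$ as the constraint. The result is Eq. (2.22). We use the light-front vertex of Babiarz, Pasechnik, Schäfer and Szczurek [8]. Two general ideas are also borrowed. Schwarz inequalities were applied to transition form factors by Terazawa and West (see [9]). Pointwise comparison of kernels was used by Ewerz and Nachtmann [10] to bound ratios of structure functions. The new ingredients are two inequalities, (2.11) and (2.19), which place one function between the two-gluon vertex and the kernel of $F_2$.

## II. Details of the calculation

### A. Color-singlet $g^*g^*\to f_0(980)$ fusion

Let $Q_{1,2}=|\mathbf q_{1,2}|$ be the gluon transverse momenta and $\phi$ the angle between them. The $k_t$-factorization formula of Refs. [1,8], integrated over the meson transverse momentum, reads

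$$
\frac{d\sigma}{dy}=\int d^2\mathbf q_1\,d^2\mathbf q_2\,f(Q_1)f(Q_2)\,W,\qquad
W=\frac{\pi\,\overline{|\mathcal M|^2}}{\alpha_s^2\,m_T^4}.
\tag{2.1}
$$

Here $f(q)=\alpha_s\mathcal F_g(x,q^2)/(\pi q^2)$, so that $\int d^2\mathbf q\,f=\alpha_s\,xg$. The coupling, fixed or running, is absorbed in $f$.

We make two assumptions about the gluons.

- **(A1)** Both gluons are described by, or bounded pointwise by, one function $f(q)\ge0$. We associate it with $x_0=m_{f_0}/\sqrt s$, the smallest momentum fraction at $y=0$. This is automatic at leading order in $\ln(1/x)$. With exact kinematics it holds if $\alpha_s\mathcal F_g$ does not grow with $x$ or with the scale.
- **(A2)** The leading-order quark-loop contribution to $F_2$, computed from $f$ with the quark masses used in the meson, does not exceed the measured $F_2(x_0,Q^2)$.

The shape of $f$ is otherwise arbitrary.

For the meson we take the light-front wave function of Ref. [8], proportional to $\bar u(p_1)v(p_2)$ times a function of $\hat s=(p_1+p_2)^2$. This is the general $0^{++}$ state of two on-shell quarks. For each flavor $i=u,d,s$ the radial function $\psi_i$ is arbitrary, with

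$$
\int_{4m_i^2}^\infty d\hat s\,|\psi_i(\hat s)|^2=Z_i,\qquad \sum_iZ_i\le1 .
\tag{2.2}
$$

Two spacelike gluons cannot produce four on-shell quarks at order $\alpha_s$ in the amplitude. Tetraquark and $K\bar K$ components therefore only reduce the $Z_i$ at this order. A two-gluon component does contribute, and is treated in Sec. II F.

### B. The off-shell vertex

Consider one flavor of mass $m$ and define

$$
\nu=\frac{\hat s+Q_1^2+Q_2^2}{2},\quad d=\frac{\hat s}{2\nu},\quad \eta=\frac{Q_1Q_2}{\nu},\quad
\beta^2=1-\frac{4m^2}{\hat s},\quad b^2=\beta^2(1-\eta^2).
\tag{2.3}
$$

Note that $\eta\le1-d$. We need four functions of $b$:

$$
\{\ell,\,g,\,h,\,j\}=\int_0^1\frac{dc}{1-b^2c^2}\,\Big\{1,\;c^2,\;1-c^2,\;\tfrac12c^2(3c^2-1)\Big\}.
\tag{2.4}
$$

They satisfy $\ell=g+h$, $\;b^2j=g-h/2$, $\;0\le j\le g$ and $h\ge2/3$.

Only the two abelian diagrams contribute to a color singlet. Their projection on $\bar uv$ is

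$$
t^{\mu\nu}=\frac{{\rm Tr}[(\not p_1+m)\gamma^\mu(\not k+m)\gamma^\nu(\not p_2-m)]}{m^2-k^2}+\text{crossed},\qquad k=p_1-q_1 .
$$

With $\Delta=p_1-p_2$ the trace equals

$$
4m\,[\,p_1^\mu p_2^\nu-p_1^\nu p_2^\mu-k^\mu\Delta^\nu-k^\nu\Delta^\mu-g^{\mu\nu}\Delta\cdot q_1].
$$

In the pair rest frame let $c$ be the cosine of the angle between $\vec p_1$ and $\vec q_1$. Then $m^2-k^2=\nu(1-bc)$ and $\Delta\cdot q_1=-\nu bc$. The $J=0$ state is selected by averaging over the direction of $\vec p_1$, after which the two diagrams are equal. The transverse and time components are

$$
\langle t^{kl}\rangle=-\delta^{kl}\,8m\beta^2[\,dh+(1-\eta^2)g\,],\qquad
\langle t^{00}\rangle=8m\beta^2(1-\eta^2)g .
\tag{2.5}
$$

Current conservation then fixes the whole tensor:

$$
\langle t^{\mu\nu}\rangle=8m\beta^2\Big\{-[\,dh+(1-\eta^2)g\,]R^{\mu\nu}+\frac{\hat s\,g}{\nu^2(1-\eta^2)}\,u_1^\mu u_2^\nu\Big\}.
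\tag{2.6}
$$

Here $R^{\mu\nu}$ projects on the plane orthogonal to $q_1$ and $q_2$, while $u_1=q_1+Q_1^2q_2/\nu$ and $u_2=q_2+Q_2^2q_1/\nu$. Up to normalization, Eq. (2.6) is the absorptive part of the off-shell scalar triangle known from Higgs production [11].

The gluon polarizations are $n_{1,2}/Q_{1,2}$, where $n_{1,2}$ are the longitudinal parts of $q_{1,2}$. With $N=n_1\cdot n_2=\nu(1+\eta\cos\phi)$ one has

$$
n_{1\mu}n_{2\nu}R^{\mu\nu}=NQ_1Q_2\frac{\cos\phi+\eta}{\nu(1-\eta^2)},\qquad
(n_1\cdot u_1)(n_2\cdot u_2)=NQ_1Q_2\,\eta(1+\eta\cos\phi).
$$

Hence $n_{1\mu}n_{2\nu}\langle t^{\mu\nu}\rangle=-NQ_1Q_2A$, where

$$
A=\frac{8m\beta^2}{\nu}(G\cos\phi+\eta H),\qquad
G=g+2d(g-\beta^2j),\qquad H=g-2d\beta^2j .
\tag{2.7}
$$

The normalization involves the flux factor $1/(8N^2)$, the phase space $\beta/(8\pi)$, the coupling factor $16\pi^2$, the spin norm $2\beta^2\hat s$, and the color average $1/96$ of $|\delta^{ab}/(2\sqrt3)|^2$. Together they give

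$$
W=\Big|\sum_i\int d\hat s\,\psi_i^*\,a_i\Big|^2,\qquad
a=\sqrt{\frac{\pi}{768\beta\hat s}}\;A .
\tag{2.8}
$$

As checks, Eqs. (2.7) and (2.8) reproduce Eqs. (3.10) and (3.11) of Ref. [8] for $Q_2\to0$. For $\beta\to0$ they give the known nonrelativistic structure $[(3\hat s+Q_1^2+Q_2^2)\cos\phi+2Q_1Q_2]/\nu^2$ [8,12].

By the Schwarz inequality the wave function drops out, leaving the azimuthal average of $\int d\hat s\,a^2$:

$$
V(Q_1,Q_2)=\frac{\pi m^2}{6}\int_{4m^2}^\infty\frac{d\hat s}{\hat s^3}\,\beta^3d^2\,(G^2+2\eta^2H^2).
\tag{2.9}
$$

For real gluons $d=1$, $\eta=0$ and $G=\ell(\beta)$. Put $\beta=\tanh\theta$, so that $\hat s=4m^2\cosh^2\theta$ and $\beta\ell(\beta)=\theta$. Then

$$
V(0,0)=\frac{\pi}{48m^2}\int_0^\infty d\theta\,\frac{\theta^2\tanh^2\theta}{\cosh^4\theta}=\frac{\pi}{48m^2}\,\frac{\pi^2}{90}=\frac{\pi^3}{4320\,m^2}.
\tag{2.10}
$$

### C. An envelope for the vertex

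We now prove that, for all virtualities,

$$
V(Q_1,Q_2)\le V(0,0)\,\Omega_m(Q_1)\,\Omega_m(Q_2),\qquad
\Omega_m(q)=\frac{4m^2}{q^2}\ln\Big(1+\frac{q^2}{4m^2}\Big).
\tag{2.11}
$$

*Step 1: the numerator.* From $0\le j\le g$ and $\beta\ge b$ we have $0\le G\le g+dh$ and $|H|\le g$. Since $1-b^2c^2\ge1-c^2+\eta^2c^2\ge2\eta c\sqrt{1-c^2}$, we also have $\eta g\le1/2<h$. Therefore

$$
\ell^2-(g+dh)^2\ge2(1-d)gh\ge2\eta^2g^2,
\qquad\text{so}\qquad G^2+2\eta^2H^2\le\ell(b)^2 .
\tag{2.12}
$$

*Step 2: the logarithm.* Term-by-term comparison with the series $\ell=\sum_nb^{2n}/(2n+1)$ gives

$$
\ell\le(1-b^2)^{-1/3},\qquad \frac{d\ell}{db^2}\ge\frac1{3(1-b^2)} .
\tag{2.13}
$$

The first inequality follows from $(2n+1)/(2n+3)\le(n+\frac13)/(n+1)$, and the second from $(n+1)/(2n+3)\ge\frac13$. Thus $d\ell^{-2}/db^2\le-2/3$, and

$$
\ell(b)^{-2}\ge\ell(\beta)^{-2}+\tfrac23\beta^2\eta^2 .
$$

Let $\zeta_{1,2}=Q_{1,2}^2/4m^2$. We use $\eta^2/d^2=4Q_1^2Q_2^2/\hat s^2$ and $d^{-2}\ge(1+2Q_1^2/\hat s)(1+2Q_2^2/\hat s)$ to obtain

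$$
\frac{V(Q_1,Q_2)}{V(0,0)}\le\int_0^\infty d\theta\,\rho(\theta)
\left[1+\frac{2(\zeta_1+\zeta_2)}{\cosh^2\theta}+\frac{(4+\frac83\theta^2)\,\zeta_1\zeta_2}{\cosh^4\theta}\right]^{-1}.
\tag{2.14}
$$

Here $\rho=(90/\pi^2)\,\theta^2\tanh^2\theta/\cosh^4\theta$ is a probability density.

*Step 3: the tail of $\rho$.* The function $U(\theta)=\int_\theta^\infty\rho$ obeys

$$
U\le\frac{2}{\cosh^2\theta},\qquad U\le\frac{4+\frac83\theta^2}{\cosh^4\theta}.
\tag{2.15}
$$

All three functions vanish at infinity, so it suffices to compare derivatives. The first inequality requires $(90/\pi^2)\,\theta^2\beta(1-\beta^2)\le4$. By (2.13) the left side is at most $(90/\pi^2)\beta^3(1-\beta^2)^{1/3}$, whose maximum, at $\beta^2=9/11$, is below 3.83.

The second inequality requires

$$
16+\tfrac{32}3\theta^2-\tfrac{16}3\theta\coth\theta\ge\frac{90}{\pi^2}\,\theta^2\beta .
$$

Since $\theta\coth\theta\le1+\theta$ and $\beta<1$, the difference of the two sides is at least $\frac{32}3-\frac{16}3\theta+1.54\,\theta^2$. This quadratic has negative discriminant and is positive.

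*Step 4: factorization.* Insert (2.15) into (2.14) and integrate over $U$. With $\zeta=\zeta_1+\zeta_2+\zeta_1\zeta_2$ and $L_k=\ln(1+\zeta_k)$,

$$
\frac{V(Q_1,Q_2)}{V(0,0)}\le\int_0^1\frac{dU}{1+U\zeta}=\frac{L_1+L_2}{\zeta}\le\frac{L_1L_2}{\zeta_1\zeta_2}.
\tag{2.16}
$$

The last inequality is equivalent to $1/L_1+1/L_2\le1+1/\zeta_1+1/\zeta_2$. It follows from $\ln(1+w)\ge2w/(2+w)$ for $w\ge0$. This proves (2.11).

### D. The constraint from $F_2$

The quark-loop contribution to the structure function is [13]

$$
F_2^{\rm loop}=\frac{Q^2}{4\pi}\sum_ie_i^2\int d^2\mathbf q\,f(q)\,\Phi(q;Q^2,m_i),
\tag{2.17}
$$

$$
\Phi=\frac1{\pi q^2}\int_0^1dz\int d^2\mathbf l\,
\Big[(1-2v)\Big(\frac{\mathbf l}{D_1}-\frac{\mathbf l+\mathbf q}{D_2}\Big)^2+(m^2+4v^2Q^2)\Big(\frac1{D_1}-\frac1{D_2}\Big)^2\Big].
$$

Here $v=z(1-z)$, $\varepsilon^2=m^2+vQ^2$, $D_1=\mathbf l^2+\varepsilon^2$ and $D_2=(\mathbf l+\mathbf q)^2+\varepsilon^2$.

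Introduce a Feynman parameter $\tau$ and put $t=\tau(1-\tau)$. The integrand over $z$ and $\tau$ becomes

$$
\frac{(1-2v)(1-2t)+2t-2tv(1-4v)Q^2/\varepsilon^2}{\varepsilon^2+tq^2}.
$$

Partial integration in $z$ and then in $\tau$ replaces the last term of the numerator by $-(1-6v)(1-4t)$. This gives the symmetric form familiar from QED impact factors [14],

$$
\Phi=4\int_0^1dz\int_0^1d\tau\,\frac{v(1-t)+t(1-4v)}{m^2+vQ^2+tq^2}.
\tag{2.18}
$$

The numerator is non-negative, so $\Phi$ decreases with $m$.

We next prove that at $Q^2=12m^2$, for all $q$,

$$
\Phi(q)\ge\Phi(0)\,\Omega_m(q),\qquad
\Phi(0)=\frac{1+11I}{18m^2},\qquad I=\frac{\ln(2+\sqrt3)}{2\sqrt3}=0.380173 .
\tag{2.19}
$$

Set $m=1$. Then $\int dz/\varepsilon^2=I$ and $J\equiv\int dz/\varepsilon^4=(1+I)/8$. The two terms in (2.18) carry the $z$-weights $v/\varepsilon^2$ and $(1-4v)/\varepsilon^2$. Their integrals are $A_1=(1-I)/12$ and $A_2=(4I-1)/3$. The corresponding mean values of $1/\varepsilon^2$ are

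$$
\kappa_1=\frac{I-J}{1-I}=0.3350,\qquad \kappa_2=\frac{4J-I}{4I-1}=0.5952 .
$$

The function $1/(1+tq^2/\varepsilon^2)$ is convex in $1/\varepsilon^2$. Jensen's inequality therefore gives

$$
\Phi(q)\ge4A_1\int_0^1\frac{d\tau\,(1-t)}{1+\kappa_1tq^2}+4A_2\int_0^1\frac{d\tau\;t}{1+\kappa_2tq^2}
\equiv\Phi(0)\Big\langle\frac1{1+\xi q^2}\Big\rangle .
\tag{2.20}
$$

This defines a probability distribution for $\xi$, which equals $\kappa_1t$ in the first term and $\kappa_2t$ in the second. The first term has probability $p=5(1-I)/(1+11I)=0.5981$.

For $T\le1/4$ one has $\int_{t\le T}d\tau\,(1-t)\ge2T$, because $1-t\ge|dt/d\tau|$. The cumulative distribution $P(\xi\le\Xi)$ is then bounded below in three ranges:

- For $\Xi\le\kappa_1/4$ it is at least $12p\,\Xi/(5\kappa_1)\ge4.28\,\Xi$.
- For $\kappa_1/4\le\Xi\le\kappa_2/4$ it is at least $p$, and $p>\kappa_2\ge4\Xi$.
- For $\Xi\ge\kappa_2/4$ it equals one.

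Thus $P(\xi\le\Xi)\ge4\Xi$ on $[0,1/4]$. Since $1/(1+\xi q^2)$ decreases with $\xi$, its mean is at least its mean for the uniform distribution on $[0,1/4]$. That mean is $\Omega_m(q)$, which proves (2.19).

Let $E(m)$ be the sum of $e_i^2$ over the light flavors with $m_i\le m$. Assumption (A2), the monotonicity of $\Phi$ in the mass, and (2.19) give

$$
\int d^2\mathbf q\,f(q)\,\Omega_m(q)\le\frac{6\pi}{1+11I}\,\frac{F_2(x_0,12m^2)}{E(m)}=3.638\,\frac{F_2(x_0,12m^2)}{E(m)} .
\tag{2.21}
$$

### E. The upper limit for a quark-antiquark state

The Schwarz inequality applied to (2.8) gives $\sqrt W\le\sum_i(Z_i\int d\hat s\,a_i^2)^{1/2}$. We insert this into (2.1) and use the triangle inequality for the non-negative measure $f(Q_1)f(Q_2)\,d^2\mathbf q_1d^2\mathbf q_2$. Equations (2.10), (2.11) and (2.21) then yield the main result:

$$
\boxed{\;\frac{d\sigma}{dy}\le\Big(\sum_i\sqrt{Z_i\sigma_i}\Big)^2\le\sum_iZ_i\,\sum_k\sigma_k,\qquad
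\sigma_i=\frac{C_0}{E(m_i)^2}\,\frac{F_2^2(x_0,Q^2)}{Q^2}\bigg|_{Q^2=12m_i^2}\;}
\tag{2.22}
$$

where

$$
C_0=\frac{\pi^5}{10\,(1+11I)^2}=1.140 .
$$

It holds for every wave function (2.2) and every $f$ satisfying (A1) and (A2).

For equal quark masses the constant cannot be lowered. Take $\psi_i(\hat s)$ proportional to $a_i(\hat s)$ at $Q_1=Q_2=0$, which is normalizable by (2.10). Let $f$ concentrate at $q\to0$, normalized so that the loop saturates $F_2$. In this limit every step leading to the first inequality in (2.22) becomes an equality.

### F. A vertex of arbitrary origin

Now drop the wave-function description, so that gluonic components and hadronic loops are allowed. Define $\Gamma_{gg}$ as the two-gluon width computed from the on-shell vertex. Assume only that the azimuthal average of $W$ obeys

$$
\overline W(Q_1,Q_2)\le\overline W(0,0)\Big[1+\frac{Q_1^2+Q_2^2}{M^2}\Big]^{-2},\qquad
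\overline W(0,0)=\frac{\pi^2\,\Gamma_{gg}}{8\alpha_s^2\,m_{f_0}^3}.
\tag{2.23}
$$

This corresponds to the $1/Q^2$ fall of the amplitude found in the light-cone expansion for scalar mesons [15].

The square of the bracket is at least $(1+2Q_1^2/M^2)(1+2Q_2^2/M^2)$. Also $1/(1+2q^2/M^2)\le\Omega_m(q)$ for $m\ge M/4$, again by $\ln(1+w)\ge2w/(2+w)$. Hence (2.21) gives, for any $m_*\ge\max(M/4,m_u,m_d)$,

$$
\frac{d\sigma}{dy}\le\frac{\pi^2\,\Gamma_{gg}}{8\alpha_s^2\,m_{f_0}^3}\left[3.638\,\frac{F_2(x_0,12m_*^2)}{E(m_*)}\right]^2 .
\tag{2.24}
$$

The dipole parametrization of Ref. [1] belongs to this class. To see this, evaluate $d$ and $\eta$ at $\hat s=m_{f_0}^2$ and put $r=F_{LL}/F_{TT}$, with $|r|\le1/2$. The contractions of Sec. II B show that its amplitude is proportional to

$$
F_{TT}\,\frac{(1-r\eta^2)\cos\phi+\eta(1-r)}{1-\eta^2},\qquad F_{TT}\propto d^2 .
\tag{2.25}
$$

With $\eta\le\delta\equiv1-d$ we find

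$$
\frac{\overline W}{\overline W(0,0)}\le d^2\,\frac{(1+\delta^2/2)^2+9\delta^2/2}{(1+\delta)^2}\le d^2(1+0.3\,\delta)^2\le\Big[1+0.7\,\frac{Q_1^2+Q_2^2}{m_{f_0}^2}\Big]^{-2}.
$$

The middle step uses $2.6-3.21\delta+0.78\delta^2-0.16\delta^3>0$ on $[0,1]$. The last uses $(1+1.3w)(1+0.7w)\le(1+w)^2$. Thus (2.23) holds with $M=1.2$ GeV.

The monopole parametrization of Ref. [1] is not covered. For $F_{TT}\propto d$, expression (2.25) tends to a nonzero constant as $Q_1=Q_2\to\infty$, because the kinematic pole at $\eta=1$ cancels only if $r=1$ there. That vertex does not have the $1/Q^2$ fall.

## III. Numerical results

All numbers below follow from the closed formulas above and published data.

ALICE measured $dN/dy=0.0385\pm0.0047$ per inelastic event at $\sqrt s=5.02$ TeV, using a $\pi^+\pi^-$ branching fraction of $(46\pm6)\%$ [4]. With $\sigma_{\rm inel}=67.6$ mb [16], this corresponds to

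$$
\frac{d\sigma}{dy}=2.60\pm0.32\,({\rm syst.})\pm0.34\,({\rm BR})\ {\rm mb}.
\tag{3.1}
$$

The largest branching fraction allowed by isospin, $2/3$, would lower the central value only to 1.80 mb.

The relevant momentum fraction is $x_0\simeq2\times10^{-4}$. For $x<10^{-3}$ and $Q^2\ge0.11$ GeV$^2$ the HERA data are described by Haidt's formula [17],

$$
F_2=0.41\,\log_{10}\frac{0.04}{x}\;\log_{10}\Big(1+\frac{Q^2}{0.5\ {\rm GeV}^2}\Big).
\tag{3.2}
$$

Since $\ln^2(1+w)/w\le0.648$, it gives $F_2^2/Q^2\le0.22$ GeV$^{-2}$ at $x_0$. The fit to the combined HERA data in Ref. [18] gives 0.21–0.22 GeV$^{-2}$ for $Q^2=1$–$2$ GeV$^2$, where the maximum lies. We adopt the larger value

$$
F_2^2/Q^2\le0.25\ {\rm GeV}^{-2}.
\tag{3.3}
$$

According to (3.2), this also covers $x_0=1.4\times10^{-4}$, that is, the energy $\sqrt s=7$ TeV of Ref. [1]. With (3.3) the limits no longer depend on the values of the quark masses, provided these exceed 0.1 GeV.

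### A. Quark-antiquark scenarios

For $m_u=m_d<m_s$ we have $E(m_s)=2/3$ and $E(m_u)=5/9$. Equation (2.22) gives $\sigma_s\le0.25$ mb and $\sigma_u=\sigma_d\le0.36$ mb. The resulting limits are listed in Table I.

**Table I.** Upper limits on color-singlet fusion, valid for every radial wave function and every UGDF satisfying (A1) and (A2).

| Flavor structure | Limit on $d\sigma/dy$ | Fraction of 2.60 mb |
|---|---|---|
| $s\bar s$ | 0.25 mb | 10% |
| $(u\bar u+d\bar d)/\sqrt2$ | 0.72 mb | 28% |
| any mixture | 0.97 mb | 37% |
| any mixture, equal masses | 0.75 mb | 29% |

A tetraquark or $K\bar K$ admixture multiplies each limit by the remaining $q\bar q$ probability.

The value of $x$ is ambiguous at leading logarithmic accuracy, but this does not affect the conclusion. Lowering it to $5\times10^{-5}$ in (3.2) raises the entries by a factor 1.4. The largest then becomes 1.34 mb, still below 1.80 mb.

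### B. Gluonic component and parametrized vertices

Take $M\le1.2$ GeV, $m_u=m_d\le m_*=0.3$ GeV and $E=5/9$. Equations (2.24) and (3.3) give

$$
\frac{d\sigma}{dy}\le5.9\ {\rm mb}\times\frac{\Gamma_{gg}/\alpha_s^2}{1\ {\rm GeV}} .
\tag{3.4}
$$

Reproducing the central value in (3.1) therefore requires

$$
\Gamma_{gg}/\alpha_s^2\ge0.44\ {\rm GeV}.
\tag{3.5}
$$

For $\alpha_s=0.4$–$0.5$ this means $\Gamma_{gg}\ge70$–$110$ MeV. The total width from the $f_0(980)$ pole is $50^{+20}_{-12}$ MeV [19]. If $\Gamma_{gg}$ is interpreted as a part of the hadronic width, as in Ref. [20], a gluonic component would have to saturate or exceed the total width. This last comparison is a duality argument and is not part of the proof.

In the $s\bar s$ scenario of Ref. [1] the vertex is normalized to $\Gamma_{\gamma\gamma}=0.31$ keV. The lowest-order color factors give

$$
\frac{\Gamma_{gg}}{\alpha_s^2}=\frac{2\,\Gamma_{\gamma\gamma}}{9\,e_s^4\,\alpha_{\rm em}^2}=0.105\ {\rm GeV}.
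$$

The dipole vertex then yields at most 0.62 mb for any admissible UGDF. The replacement rule as printed in Eq. (2.11) of Ref. [1] is larger by a factor $N_c$ and would give 1.9 mb.

## IV. Conclusions

We have derived an upper limit on direct color-singlet production of a scalar $q\bar q$ meson in leading-order $k_t$-factorization, Eq. (2.22). It expresses the largest possible cross section through the measured proton structure function. No form factor, UGDF model or value of $\alpha_s$ enters, and the constant is optimal for equal quark masses.

For the $f_0(980)$, fusion into an $s\bar s$ state supplies at most a tenth of the ALICE yield, and no flavor mixture supplies more than 37%. The deficit found in Ref. [1] for particular inputs thus holds for all radial wave functions and all admissible UGDFs. In particular, it cannot be removed by changing the gluon distribution in the nonperturbative region.

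For a gluonic component our result is conditional on the fall-off (2.23), and takes the form of the requirement (3.5). All limits concern the $p_t$-integrated direct yield at leading order. They do not exclude a visible fusion contribution at large $p_t$. They also do not constrain color evaporation, fragmentation, coalescence or feed-down, and some mechanism outside leading-order fusion into $q\bar q$ must provide most of the observed mesons.

## References

[1] P. Lebiedowicz, R. Maciuła and A. Szczurek, Phys. Lett. B 806 (2020) 135475, arXiv:2003.08200.

[2] P. Lebiedowicz and A. Szczurek, *Production of $f_2(1270)$ meson in pp collisions at the LHC via gluon-gluon fusion in the $k_t$-factorization approach*, arXiv:2007.12485.

[3] A. Cisek and A. Szczurek, *Two-gluon production of $\phi$ and $\eta'$ mesons in proton-proton collisions at high energies*, arXiv:2103.08954.

[4] ALICE Collaboration, Phys. Lett. B 846 (2023) 137644, arXiv:2206.06216.

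[5] ALICE Collaboration, *Multiplicity dependence of $f_0(980)$ production in pp collisions at $\sqrt s=13$ TeV*, arXiv:2507.19347.

[6] P. Chaimongkon et al., *$f_0(980)$ production from $K\bar K$ coalescence in pp collisions at $\sqrt s=5.02$ TeV within UrQMD*, arXiv:2603.28131.

[7] S. Kumano, *Internal structure of exotic hadron candidate $f_0(980)$ by using fragmentation functions*, arXiv:2609.17974.

[8] I. Babiarz, R. Pasechnik, W. Schäfer and A. Szczurek, JHEP 06 (2020) 101, arXiv:2002.09352.

[9] E. Ruiz Arriola and W. Broniowski, *Pion transition form factor in the Regge approach and incomplete vector-meson dominance*, arXiv:1004.0837, Sec. III.

[10] C. Ewerz and O. Nachtmann, Phys. Lett. B 648 (2007) 279.

[11] R. S. Pasechnik, O. V. Teryaev and A. Szczurek, Eur. Phys. J. C 47 (2006) 429.

[12] B. A. Kniehl, D. V. Vasin and V. A. Saleev, Phys. Rev. D 73 (2006) 074022.

[13] N. N. Nikolaev and B. G. Zakharov, Z. Phys. C 49 (1991) 607; J. Kwieciński, A. D. Martin and A. M. Staśto, Phys. Rev. D 56 (1997) 3991.

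[14] H. Cheng and T. T. Wu, Phys. Rev. D 1 (1970) 3414; L. N. Lipatov and G. V. Frolov, Sov. J. Nucl. Phys. 13 (1971) 333.

[15] M. Hoferichter and P. Stoffer, JHEP 05 (2020) 159, arXiv:2004.06127.

[16] C. Loizides, J. Kamin and D. d'Enterria, Phys. Rev. C 97 (2018) 054910.

[17] D. Haidt, Nucl. Phys. B Proc. Suppl. 79 (1999) 186; parameters and range of validity as quoted in arXiv:hep-ex/0105055, Sec. 3.7.6.

[18] M. M. Block, L. Durand and P. Ha, Phys. Rev. D 89 (2014) 094027, arXiv:1404.4530.

[19] R. García-Martín, R. Kamiński, J. R. Peláez and J. Ruiz de Elvira, Phys. Rev. Lett. 107 (2011) 072001.

[20] M. B. Çakır and G. R. Farrar, Phys. Rev. D 50 (1994) 3268.
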